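\documentclass[runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Multiplicity Equivalence Is Hard for Automata with Unboundedly Many Tapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Multiplicity Equivalence with Unboundedly Many Tapes}
\institute{}

\maketitle

\begin{abstract}
  For any fixed number of tapes, multiplicity equivalence of multitape
  automata can be decided in polynomial time.  In 2013 Worrell asked
  whether a deterministic or randomised polynomial-time algorithm
  exists when the number of tapes is part of the input.  We show that,
  under standard hypotheses, neither does.  Inequivalence is
  \textbf{W[1]}-hard for acyclic automata, parameterised by the length
  of their runs.  Under the randomised exponential time hypothesis,
  instances of size $s$ cannot be decided in time
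  $s^{o(\log s/(\log\log s)^3)}$.  The same bounds hold for weighted
  automata over any field, for identity testing of partially
  commutative formulas, and for the partially commutative Edmonds'
  problem.  The proof shows that a sum over all solutions of a
  constraint system has a small partially commutative formula once each
  summand is multiplied by suitable commutators.
\end{abstract}

\section{Introduction}
A multitape automaton, in the sense of Rabin and Scott~\cite{RabinS59},
reads a tuple of words with one one-way head per word.  Two such
automata are \emph{multiplicity equivalent} if every tuple labels
equally many accepting runs in each.  Harju and
Karhum\"{a}ki~\cite{HarjuK91} proved that this property is decidable,
and thereby also settled the equivalence problem for deterministic
multitape automata.

The problem is tractable when the number $k$ of tapes is fixed.  For
$k=1$ this is classical~\cite{Schutzenberger61,Tzeng}.
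Worrell~\cite{Worrell13} recast the general case as identity testing in
a tensor product of $k$ free algebras, and obtained a randomised
algorithm that takes time $s^{O(k)}$ on inputs of size $s$.  For fixed
$k$, Arvind, Chatterjee, Datta and Mukhopadhyay~\cite{ACDM21} then gave
a deterministic quasi-polynomial algorithm, and Arvind, Chatterjee and
Mukhopadhyay~\cite{ACM24} a deterministic polynomial one, with running
time $s^{2^{O(k\log k)}}$.  This answered the first of the two
questions with which~\cite{Worrell13} ends.

The second question is whether there is a polynomial-time algorithm,
deterministic or randomised, when $k$ is part of the input.  It recurs
in~\cite{ACDM21}, where equivalence of weighted automata over arbitrary
partially commutative monoids is reduced to the case of unboundedly
many tapes with two letters each.  There are grounds to expect a
randomised algorithm.  With one tape the problem is non-commutative
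identity testing for branching programs, which is in
$\mathbf{P}$~\cite{RazS05}.  With one letter per tape it is commutative
identity testing, which is in
\textbf{co-RP}~\cite{Schwartz80,Zippel79}.  In all cases the underlying
algebra embeds in a division ring~\cite{HarjuK91,KVV20}.  Computing the
multiplicity of a single input is
\#\textbf{P}-hard~\cite{Worrell13}, but this says little about
equivalence, since extracting a coefficient is hard in the commutative
case too.

In this paper we answer the question for multiplicity equivalence in
the negative.  We reduce the clique problem to inequivalence of acyclic
automata with two letters per tape, in such a way that a
polynomial-time equivalence test would give
$\mathbf{FPT}=\mathbf{W[1]}$ (Theorem~\ref{thm:clique}).  The same
construction gives a lower bound of $s^{\Omega(\log s/(\log\log s)^3)}$
under the exponential time hypothesis (Theorem~\ref{thm:main}).  Both
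reductions are deterministic, so they exclude randomised algorithms
under the randomised forms of these hypotheses.  To our knowledge no
superpolynomial lower bound for the problem was previously known, even
conditionally.  Our automata are ambiguous, and the special case of
deterministic automata remains open.

The starting point is that a commutator compares two addresses.  Let
$x_a$ and $y_a$ be the letters of tape $a$.  Then $x_ay_b-y_bx_a$ is
non-zero just in case $a=b$, and an automaton can produce either
product without remembering the first address while it handles the
second.  The use of commutators for computation goes back at least
to~\cite{Barrington89,BenOrC92}.  The obstacle here is that several
comparisons make conflicting demands on the order in which the parts of
a computation take place.  We resolve these conflicts with an identity
that rewrites a product of three comparisons as a short sum in which
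all three always demand the same order.  Applying it recursively, we
first compare addresses that are far too long to index tapes.  A second
recursion then sums over all assignments to $T$ registers while
remembering only $O(\log T)$ of them at a time.

\section{Partially Commutative Formulas}
\label{sec:formulas}

\subsection{Formulas and Weights}
We assume an unlimited supply of \emph{tapes}, tape $t$ having the
alphabet $\{x_t,y_t\}$.  Let $R$ be the tensor product of the free
rings $\mathbb{Z}\langle x_t,y_t\rangle$.  Thus a monomial of $R$ is a
tuple of words, one per tape and almost all empty, and two elements of
$R$ commute whenever they use disjoint sets of tapes.  Write
$z_t=x_ty_t-y_tx_t$, and write $[P]$ for the truth value, $0$ or $1$,
of a statement $P$.  For any two tapes $t$ and $u$ we have
\begin{gather}
  x_ty_u-y_ux_t = z_t\,[t=u] \, .
\label{eq:basic}
\end{gather}

A \emph{formula} is either $0$ or an expression built by binary sums
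and products from leaves of the form $\pm x_t$ and $\pm y_t$.  Its
\emph{size} is the number of leaves.  Its \emph{degree} is $1$ at a
leaf, the maximum of the two degrees at a sum, and their total at a
product.  A formula can be negated without changing its size or degree.
When we combine formulas we simplify away any occurrences of $0$.

Throughout this section we fix integers $n\geq 2$, $r\geq 1$ and
$T\geq 2$, and put
\[ \Omega=\{1,\ldots,n\}^r \qquad\mbox{and}\qquad N=|\Omega|=n^r \, . \]
Constants hidden in $O$-notation are absolute.  A \emph{register} holds
a value in $\Omega$, and so consists of $r$ \emph{digits}.  An
\emph{assignment} to a set $V$ of registers is an element
$a\in\Omega^V$.  We write $a_K$ for its restriction to a set $K$ of
registers or of digits.

A \emph{factor} on $V$ is a function $\varphi:\Omega^V\to R$, given
together with a \emph{scope} of at most two registers and a finite set
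of tapes.  We require that $\varphi$ depend only on its scope, and that
each of its values be $0$, $1$, $-1$, or one of $x_t,y_t,z_t$ for a
tape $t$ of $\varphi$.  A factor is represented by a table with at most
$N^2$ entries.  A \emph{weight} $w$ on $V$ is a finite list of factors
with pairwise disjoint sets of tapes.  We identify $w$ with the product
of its factors, in which the order is immaterial, and call the number
$|w|$ of factors its \emph{length}.  A \emph{padding} is a weight whose
factors take only values of the form $z_t$.  If $w$ includes a
non-empty padding, then each value $w(a)$ has a formula of size at most
$4|w|$ and degree at most $2|w|$.

The obvious formula for $\sum_{a\in\Omega^V}w(a)$ has $N^{|V|}$ terms.
Our aim is to find a padding $Z$ for which $\sum_a Z(a)w(a)$ has a much
smaller one.

\subsection{An Identity for Signed Packings}
\label{sec:packings}
Equation~(\ref{eq:basic}) expresses a comparison as the sum of a
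``forward'' and a ``backward'' term.  A product of three such sums has
eight terms, six of which mix the two directions.  The identity below
eliminates the mixed terms.  We state it abstractly because we use it
twice.

Let $I$ be a set of $m$ elements, partitioned into three non-empty
linearly ordered parts.  Single out one part $A$, identify it with
$\{1,\ldots,h\}$, and call the other two $B$ and $C$.  For
$1\leq i,j\leq h$ put
\[ B_i=B\cup\{1,\ldots,i-1\} \qquad\mbox{and}\qquad
   C_j=C\cup\{j+1,\ldots,h\} \, . \]
Let $\cS$ be the family consisting, for all three choices of $A$, of
the sets $B_i$, the sets $C_j$ and the non-empty intervals of $A$.
Then $|\cS|\leq 3m^2$, and every member of $\cS$ is non-empty and
disjoint from one of the three parts.

A \emph{packing} $\pi$ is a collection of pairwise disjoint members of
$\cS$, each carrying a sign $+$ or $-$.  We write $S^\eps$ for the set
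$S$ with sign $\eps$, and $S\notin\pi$ if $S\in\cS$ occurs in $\pi$
with neither sign.  The \emph{remainder} $H(\pi)$ is the set of
elements of $I$ that $\pi$ does not cover.  A packing is \emph{pure} if
\begin{itemize}
\item all of its signs are equal,
\item $|H(\pi)|\leq 2$, and
\item for some choice of $A$ it consists of a set $B_i$, a set $C_j$
  and at most one interval of $A$.
\end{itemize}
A function $\Phi$ from packings to an abelian group is \emph{additive}
if
\[ \Phi(\pi)=\Phi(\pi,S^+)+\Phi(\pi,S^-)
   \qquad\mbox{whenever $S\in\cS$ and $S\subseteq H(\pi)$.} \]

\begin{proposition}
If $\Phi$ is additive then $\Phi(\emptyset)$ is a sum of at most $8m^2$
terms $\pm\Phi(\pi)$ with $\pi$ pure.  The list of packings and
coefficients does not depend on $\Phi$, and can be computed in time
polynomial in $m$.
\label{prop:packing}
\end{proposition}
\begin{proof}
Apply additivity to the three parts in turn.  This writes
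$\Phi(\emptyset)$ as a sum of eight terms, two of which are pure.  In
each of the other six, exactly two of the signs agree.  For a suitable
choice of $A$ and $\eps$ such a term is therefore
\begin{gather}
\Phi(A^{-\eps},B^\eps,C^\eps)=\Phi(B^\eps,C^\eps)-\Phi(A^\eps,B^\eps,C^\eps) \, .
\label{eq:mixed}
\end{gather}
The last packing is pure, so it remains to expand
$\Phi(B^\eps,C^\eps)$.

For $i\leq j+1$ put $F(i,j)=\Phi(B_i^\eps,C_j^\eps)$.  This packing has
remainder $\{i,\ldots,j\}$, and $F(1,h)=\Phi(B^\eps,C^\eps)$.  For
$i<j$ put
\[ G(i,j)=F(i,j)-F(i+1,j)-F(i,j-1)+F(i+1,j-1) \, . \]
Telescoping first in $i$ and then in $j$, we obtain
\begin{gather}
F(1,h)=\sum_{i=1}^{h}F(i,i)-\sum_{i=1}^{h-1}F(i+1,i)
       +\sum_{1\leq i<j\leq h}G(i,j) \, .
\label{eq:telescope}
\end{gather}
The terms of the first two sums are pure, and so are the four terms of
$G(i,i+1)$.

Suppose that $j>i+1$, and let $L=\{i+1,\ldots,j-1\}$.  For signs
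$\sigma,\beta,\gamma$ define
\[ \Psi(\sigma,\beta,\gamma)=\sum_{d,e\in\{0,1\}}(-1)^{d+e}\,
   \Phi(L^\sigma,B_{i+d}^\beta,C_{j-e}^\gamma) \, . \]
Additivity in $L$ gives
$G(i,j)=\Psi(\eps,\eps,\eps)+\Psi(-\eps,\eps,\eps)$.  Additivity in
$B_{i+d}$ gives
\[ \Psi(\sigma,+,\gamma)+\Psi(\sigma,-,\gamma)
   =\sum_{d,e\in\{0,1\}}(-1)^{d+e}\,\Phi(L^\sigma,C_{j-e}^\gamma)=0 \, . \]
Thus changing $\beta$ negates $\Psi$, and by the same argument so does
changing $\gamma$.  Changing both, we find that
\[ G(i,j)=\Psi(\eps,\eps,\eps)+\Psi(-\eps,-\eps,-\eps) \, . \]
The eight packings on the right have remainders contained in $\{i,j\}$,
so they are pure.

By (\ref{eq:mixed}) and (\ref{eq:telescope}), a mixed term expands into
at most $2h+8\binom{h}{2}\leq 4h^2-2$ pure terms.  Each part plays the
role of $A$ twice, so the total is at most $8m^2$.  \qed
\end{proof}

\subsection{Equality Tests}
Let $K$ be a set of digits of the registers in $V$.  An \emph{equality
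  test} for $K$ is an identity
\[ E^+(a,b)+E^-(a,b)=\zeta(a)\,[a_K=b_K] \qquad (a,b\in\Omega^V) \]
in which $\zeta$ is a padding, $E^+$ is a sum of terms $p(a)q(b)$, and
$E^-$ is a sum of terms $q(b)p(a)$.  Here $p$ and $q$ are weights,
varying from term to term, that use only tapes of $\zeta$.  We write
$E=E^++E^-$.  The \emph{width} of the test is the total number of
terms, and its \emph{length} is the greatest length of $\zeta$ and of
the weights $p$ and $q$.  An equality test \emph{on $V$} is one for the
set of all digits of $V$.

Using (\ref{eq:basic}) directly would need $N^{|V|}$ tapes, whereas
remembering $a$ would need $N^{|V|}$ terms.  In the following
proposition the exponent of $n$ does not depend on $r$, so the width is
small compared with $N$ when $r$ and $n$ are large.

\begin{proposition}
There are bounds $\rho=(3nrT)^{486T}$ and $\lambda=(rT)^{O(\log T)}$
such that every set of at most $T$ registers has an equality test of
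width at most $\rho$ and length at most $\lambda$.  The test can be
computed in time polynomial in $\rho\lambda N$.
\label{prop:equality}
\end{proposition}
\begin{proof}
We construct a test for every set $K$ of digits, by induction on the
number $v$ of registers that $K$ meets.  If $v\leq 2$, take one tape
for each possible value of $a_K$.  By (\ref{eq:basic}) we may put
\[ E^+=x_{a_K}y_{b_K} \, , \qquad E^-=-y_{b_K}x_{a_K} \, , \qquad
   \zeta=z_{a_K} \, . \]

Now let $v\geq 3$.  Divide the registers that $K$ meets into three
groups, each of size at least $\lfloor v/3\rfloor$.  This partitions
$I=K$ into three parts, which we order so that the digits of each
register are consecutive.  Let $\cS$ be as in
Section~\ref{sec:packings}.  Each $S\in\cS$ meets at most
$v-\lfloor v/3\rfloor$ registers, so by induction it has a test
$(E_S^+,E_S^-,\zeta_S)$.  Rename tapes so that no two of these tests
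share a tape, and put $\zeta=\prod_{S\in\cS}\zeta_S$.  For fixed $a$
and $b$ define
\[ \Phi(\pi)=[a_{H(\pi)}=b_{H(\pi)}]\;
   \prod_{S^\eps\in\pi}E_S^\eps(a,b)\;\prod_{S\notin\pi}\zeta_S(a) \, . \]
The elements multiplied here use disjoint tapes and hence commute.  The
defining identities of the tests $E_S$ show that $\Phi$ is additive,
and $\Phi(\emptyset)=\zeta(a)[a_K=b_K]$.

By Proposition~\ref{prop:packing} it suffices to bring $\pm\Phi(\pi)$
into the required form when $\pi$ is pure.  Let $H=H(\pi)$ and write
$[a_H=b_H]=\sum_c[a_H=c]\,[b_H=c]$, a sum of at most $n^2$ terms.
Expand each $E_S^\eps$ with $S^\eps\in\pi$ into its terms.  If the
common sign is $+$ then, on every tape, whatever depends on $a$
precedes whatever depends on $b$.  Each resulting product can therefore
be regrouped as $p(a)q(b)$ for weights $p$ and $q$.  If the common sign
is $-$ then it can be regrouped as $q(b)p(a)$.  This gives a test for
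$K$.  The recurrences for its width and length are solved in
Appendix~\ref{sec:appendix}.  \qed
\end{proof}

\subsection{Sums over All Assignments}
We now come to the central construction.  In it we apply
Proposition~\ref{prop:packing} to a set of registers rather than a set
of digits.

\begin{proposition}
Every set $V$ of at most $T$ registers has a padding $Z_V$ with the
following property.  If $w$ is a weight on $V$ that shares no tape with
$Z_V$, then
\[ \sum_{a\in\Omega^V}Z_V(a)\,w(a) \]
has a formula of size $(\rho N)^{O(\log T)}(|w|+1)$ and degree
$(rT)^{O(\log T)}(|w|+1)$.  The padding and the formula can be computed
in time polynomial in this bound on the size.
\label{prop:sum}
\end{proposition}
\begin{proof}
The proof is by induction on $v=|V|$.  If $v\leq 3$, let $Z_V$ be a
single constant factor $z_t$ and write out the sum term by term.

Let $v\geq 4$.  Partition $V$ into four parts, each of size at least
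$\lfloor v/4\rfloor$.  Call one of them $W$, and let $U$ be the union
of the other three.  We write assignments to $V$ as pairs
$(a,b)\in\Omega^U\times\Omega^W$.  Let $\cS$ be the family of
Section~\ref{sec:packings} for $I=U$, with its three parts ordered
arbitrarily.

\paragraph{The padding.}
Each of the sets $U$, $W$ and $S\cup W$, for $S\in\cS$, has at most
$v-\lfloor v/4\rfloor$ elements.  Take the following objects, on
pairwise disjoint sets of tapes:
\begin{itemize}
\item the paddings $Z_U$, $Z_W$ and $Z_{S\cup W}$, $S\in\cS$, given by
  induction;
\item for each $S\in\cS$, an equality test $E_S$ on $W$, with padding
  $\zeta_S$;
\item for each $S\in\cS$, an equality test $\widehat{E}_S$ on $S$, with
  padding $\widehat{\zeta}_S$.
\end{itemize}
Let $Z_V$ be the product of all these paddings.

Now let $w$ be given.  Call a factor \emph{crossing} if its scope meets
both $U$ and $W$.  Any other factor depends on $a$ alone or on $b$
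alone; we count factors with empty scope among the former.  Sorting
factors into these three kinds, write
\[ w=\alpha(a)\,\chi(a,b)\,\beta(b) \qquad\mbox{and}\qquad
   Z_{S\cup W}=\alpha_S(a)\,\chi_S(a,b)\,\beta_S(b) \, . \]
For $X\subseteq U$ let $J_X$ be the product of all crossing factors of
$Z_Vw$ whose scope meets $X$.  This is a weight on $X\cup W$.  If $X$
and $Y$ are disjoint, then $J_X$ and $J_Y$ share no tape and
$J_{X\cup Y}=J_XJ_Y$.  Note that $J_S$ includes every factor of
$\chi_S$.  Putting
$\theta_S=\alpha_S(a)\widehat{\zeta}_S(a)\beta_S(b)\zeta_S(b)$, we have
\begin{gather}
Z_Vw=(Z_U\alpha)(a)\;(Z_W\beta)(b)\;J_U\;\prod_{S\in\cS}\theta_S \, .
\label{eq:sorted}
\end{gather}

\paragraph{An additive function.}
The idea is to evaluate $J_S$ on private copies $a'$ and $b'$ of its
registers, which equality tests tie to $a$ and $b$.  For $S\in\cS$ and
a sign $\eps$ define
\[ D_S^\eps(a,b)=\sum_{a'\in\Omega^S}\;\sum_{b'\in\Omega^W}
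   \widehat{E}_S(a_S,a')\;\alpha_S(a')\,J_S(a',b')\,\beta_S(b')\;
   E_S^\eps(b',b) \, . \]
This element uses only tapes of $J_S$ and $\theta_S$.  Since
$\widehat{E}_S$ and $E_S$ are equality tests,
\begin{gather}
D_S^++D_S^-=J_S\,\theta_S \, .
\label{eq:split}
\end{gather}
For a packing $\pi$ define
\[ \Phi(\pi)=\sum_{a,b}\;(Z_U\alpha)(a)\;(Z_W\beta)(b)\;J_{H(\pi)}\;
   \prod_{S^\eps\in\pi}D_S^\eps\;\prod_{S\notin\pi}\theta_S \, . \]
As the members of $\pi$ are disjoint from one another and from
$H(\pi)$, the elements multiplied in each summand use disjoint tapes.
Hence $\Phi$ is additive by (\ref{eq:split}).  By (\ref{eq:sorted}),
$\Phi(\emptyset)$ is the sum that we want.  In view of
Proposition~\ref{prop:packing} it suffices to find a formula for
$\Phi(\pi)$ when $\pi$ is pure.

\paragraph{Pure packings.}
Suppose first that the common sign of $\pi$ is $+$.  For each member
$S$ of $\pi$, choose a term $p(b')q(b)$ of $E_S^+$ and a term
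$\widehat{p}(a_S)\widehat{q}(a')$ or $\widehat{q}(a')\widehat{p}(a_S)$
of $\widehat{E}_S$.  The corresponding contribution to $D_S^+$ is
\begin{gather}
\widehat{p}(a_S)\,M_S\,q(b) \qquad\mbox{or}\qquad
M_S\,\widehat{p}(a_S)\,q(b)
\label{eq:order}
\end{gather}
respectively, where
\[ M_S=\sum_{a',b'}\widehat{q}(a')\,\alpha_S(a')\,J_S(a',b')\,
   \beta_S(b')\,p(b') \, . \]
The element $M_S$ does not depend on $a$ or $b$.  Its summand is a
weight on $S\cup W$ that includes all factors of $Z_{S\cup W}$, so the
induction hypothesis applies to it.

Next split the sum defining $\Phi(\pi)$ according to the value $c$ of
$a_H$, where $H=H(\pi)$.  There are at most $N^2$ such values.  Once
$c$ is fixed, $J_H(c,b)$ is a weight on $W$.  Collect what depends on
$a$ and what depends on $b$ into
\begin{align*}
P&=\sum_{a}\,[a_H=c]\;(Z_U\alpha)(a)\,\prod_{S^+\in\pi}\widehat{p}(a_S)
   \prod_{S\notin\pi}(\alpha_S\widehat{\zeta}_S)(a) \, ,\\
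Q&=\sum_{b}\,J_H(c,b)\;(Z_W\beta)(b)\,\prod_{S^+\in\pi}q(b)
   \prod_{S\notin\pi}(\beta_S\zeta_S)(b) \, ,
\end{align*}
where $\widehat{p}$ and $q$ are the weights chosen for $S$.  The
induction hypothesis applies to $P$ and $Q$ as well.

The products (\ref{eq:order}) for different $S$ share no tape with each
other or with the rest of the summand.  We may therefore interleave
them freely, provided that we keep the order within each one.  Hence
the contribution of our choices to $\Phi(\pi)$ is
\[ \Bigl(\prod M_S\Bigr)\;P\;\Bigl(\prod M_S\Bigr)\;Q \, , \]
where $M_S$ stands to the right of $P$ in the first case of
(\ref{eq:order}) and to its left in the second.  If the common sign of
$\pi$ is $-$, then $q(b)$ moves to the front of both products in
(\ref{eq:order}), and $Q$ moves to the front of the last expression.
This is where the common sign is needed: it puts $Q$ on the same side
of every $M_S$.

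We have written $\Phi(\emptyset)$ as a signed sum of at most
$8T^2N^2\rho^6$ products.  Each is a product of at most five sums to
which the induction hypothesis applies.  The recursion has depth
$O(\log T)$, and the stated bounds follow; see
Appendix~\ref{sec:appendix}.  \qed
\end{proof}

Paddings do not hide whether a sum is empty.  To see this in every
characteristic, take a fresh tape $(u,c)$ for each $u\in V$ and
$c\in\Omega$, and define the \emph{recording padding}
$Y(a)=\prod_{u\in V}z_{(u,a_u)}$.

\begin{lemma}
Let $Z$ be a padding on $V$ that includes $Y$, and let
$X\subseteq\Omega^V$ be non-empty.  Then some monomial has coefficient
$1$ in $\sum_{a\in X}Z(a)$.
\label{lem:nonzero}
\end{lemma}
\begin{proof}
Fix $a\in X$.  Then $Z(a)=\prod_t z_t$ over some set of distinct tapes,
and the monomial $\prod_t x_ty_t$ has coefficient $1$ in $Z(a)$.  If
$a'_u\neq a_u$, then this monomial uses the tape $(u,a_u)$ and $Z(a')$
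does not.  \qed
\end{proof}

\section{Multitape Automata}
\label{sec:automata}
We follow the conventions of~\cite{Worrell13}.  A \emph{multitape
  automaton} $A$ has finitely many tapes, a finite set of states, sets
of initial and final states, and a set of edges, each labelled by one
letter of one tape.  A \emph{run} is a path in this graph.  Its label
is the product of its letters, which is a tuple of words.  The
\emph{multiplicity} $A(\mu)$ of a tuple $\mu$ counts the runs with
label $\mu$ from an initial to a final state.  Automata $A$ and $B$ are
multiplicity equivalent if $A(\mu)=B(\mu)$ for all $\mu$.

All automata constructed below are acyclic and have two letters per
tape.  The \emph{depth} of such an automaton is the length of its
longest run, and $\sum_\mu A(\mu)\,\mu$ is an element of $R$.

\subsection{From Formulas to Automata}
The following translation is standard.

\begin{proposition}
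Given a formula of size $s$ and degree $\delta$ for $f\in R$, one can
compute in polynomial time acyclic automata $A$ and $B$, each with
$2s+1$ states and depth at most $\delta$, such that
$f=\sum_\mu(A(\mu)-B(\mu))\,\mu$.
\label{prop:automata}
\end{proposition}
\begin{proof}
Turn the formula into a directed series-parallel graph, in which leaves
are edges, sums are parallel compositions and products are series
compositions.  Each edge carries a letter and a sign, and $f$ is the
sum of the signed labels of the paths from source to sink.

Both automata have one initial state, and a state $(e,\sigma)$ for each
edge $e$ and sign $\sigma$.  If an edge $e$ with sign $\sigma$ leaves
the source, the initial state moves to $(e,\sigma)$ on the letter of
$e$.  If an edge $e'$ with sign $\sigma'$ starts where $e$ ends, then
$(e,\sigma)$ moves to $(e',\sigma\sigma')$ on the letter of $e'$.  For
each edge $e$ entering the sink, $(e,+)$ is final in $A$ and $(e,-)$ is
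final in $B$.  The accepting runs of $A$ and $B$ correspond to the
positive and the negative paths respectively.  \qed
\end{proof}

\subsection{Parameterised Hardness}
Deciding whether a simple graph has a clique of size $\ell$ is
\textbf{W[1]}-complete with parameter $\ell$~\cite{DowneyF95}.  To
absorb the exponent $O(\log T)$ of Proposition~\ref{prop:sum}, we
spread the name of each vertex over $\ell$ registers.

\begin{theorem}
Given a graph with $g$ vertices and an integer $\ell\geq 2$, one can
compute in time $2^{O(\ell^5)}g^{O(1)}$ two acyclic multitape automata
of depth $\ell^{O(\log\ell)}$ that are multiplicity equivalent if and
only if the graph has no clique of size $\ell$.  Hence inequivalence of
acyclic multitape automata, parameterised by depth, is
{\upshape\textbf{W[1]}}-hard.
\label{thm:clique}
\end{theorem}
\begin{proof}
Put $T=\ell^2$, $r=\ell^4$ and $n=\max(2,\lceil g^{1/\ell^5}\rceil)$.
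Then
\begin{gather}
g\leq N^\ell\leq 2^{\ell^5}g \qquad\mbox{and}\qquad
\rho^{\ell^2}=(3n\ell^6)^{486\ell^4}=\ell^{O(\ell^4)}N^{O(1)} \, .
\label{eq:params}
\end{gather}
Arrange a set $V$ of $T$ registers in $\ell$ rows of length $\ell$, and
give the vertices distinct codes in $\Omega^\ell$.  Let
$X\subseteq\Omega^{2\ell}$ be the set of ordered pairs of codes of
adjacent vertices.

For $1\leq i<j\leq\ell$ let $a_{ij}$ be the restriction of
$a\in\Omega^V$ to rows $i$ and $j$.  Take an equality test $E_{ij}$ on
these two rows, with padding $\zeta_{ij}$, and one further tape
$t_{ij}$.  Choose all of these, the recording padding $Y$ and the
padding $Z_V$ of Proposition~\ref{prop:sum} on disjoint tapes.  Define
\[ \Gamma_{ij}(a)=z_{t_{ij}}\sum_{b\in X}E_{ij}(a_{ij},b)
   =z_{t_{ij}}\,\zeta_{ij}(a_{ij})\,[a_{ij}\in X] \]
and
\[ f=\sum_{a\in\Omega^V}Z_V(a)\,Y(a)\prod_{i<j}\Gamma_{ij}(a) \, . \]
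This is the sum of a padding over the assignments whose rows encode a
clique.  By Lemma~\ref{lem:nonzero}, $f=0$ if and only if there is no
clique of size $\ell$.

Expanding $E_{ij}$ writes $\Gamma_{ij}(a)$ as a sum of at most $\rho$
terms $p(a_{ij})Q$ or $Qp(a_{ij})$.  Here
$Q=\sum_{b\in X}z_{t_{ij}}q(b)$ does not depend on $a$, and has a
formula of size $O(g^2\lambda)$ and degree $O(\lambda)$.  Different
pairs $(i,j)$ use different tapes.  Therefore $f$ is a sum of at most
$\rho^{\ell^2}$ products of the form
\[ \Bigl(\prod Q\Bigr)\;
   \Bigl(\sum_{a}Z_V(a)\,Y(a)\prod_{i<j}p_{ij}(a_{ij})\Bigr)\;
   \Bigl(\prod Q\Bigr) \, , \]
with one $Q$ for each pair $(i,j)$.  Proposition~\ref{prop:sum} applies
to the middle sum, with a weight of length at most
$\ell^2(\lambda+1)$.  Since $\log T=O(\ell)$, the estimates
(\ref{eq:params}) show that the resulting formula for $f$ has size
$2^{O(\ell^5)}g^{O(1)}$.  Its degree is $\ell^{O(\log\ell)}$.  Now
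apply Proposition~\ref{prop:automata}.  \qed
\end{proof}

In particular, a polynomial-time algorithm for multiplicity equivalence
would give $\mathbf{FPT}=\mathbf{W[1]}$, and a randomised one would
give randomised fixed-parameter algorithms for all of \textbf{W[1]}.

\begin{remark}
This hardness has a different source from the \#\textbf{P}-hardness of
evaluation proved in~\cite{Worrell13}.  A tuple of total length
$\delta$ has at most $2^\delta$ prefixes, so dynamic programming
computes its multiplicity in time $2^\delta s^{O(1)}$.  For the
automata of Theorem~\ref{thm:clique}, checking a distinguishing input
is thus fixed-parameter tractable.  The difficulty lies in finding one.
\end{remark}

\subsection{A Quasi-Polynomial Lower Bound}
The \emph{exponential time hypothesis} (ETH) asserts that for some
$c>0$ no algorithm decides 3-SAT on $g$ variables in time $O(2^{cg})$.
The \emph{randomised} ETH asserts the same of bounded-error randomised
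algorithms.  By the results of Impagliazzo, Paturi and
Zane~\cite{IPZ01}, each hypothesis implies that no algorithm of the
respective kind decides 3-colourability of graphs with $g$ vertices in
time $2^{o(g)}$.  We can now prove our main quantitative result.

\begin{theorem}
Given a graph with $g$ vertices, one can compute in time
$2^{O(\sqrt{g}\log^{3/2}g)}$ two acyclic multitape automata that are
multiplicity equivalent if and only if the graph is not 3-colourable.
Consequently, under the (randomised) ETH, no (randomised) algorithm
decides multiplicity equivalence of multitape automata of total size
$s$ in time
\[ s^{\,o(\log s/(\log\log s)^3)} \, . \]
\label{thm:main}
\end{theorem}
\begin{proof}
We may assume that $g$ is large.  Put $n=3$,
$T=\lceil\sqrt{g/\log g}\,\rceil$ and $r=\lceil g/T\rceil$.  Take a set
$V$ of $T$ registers and allot one digit to each vertex, so that every
assignment describes a colouring.  For each pair of registers take the
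factor with values $0$ and $1$ that tests whether all edges with both
ends in these two registers are properly coloured.  Let $w$ be the
product of these factors.  With $Y$ and $Z_V$ on disjoint tapes, put
\[ f=\sum_{a\in\Omega^V}Z_V(a)\,Y(a)\,w(a) \, . \]
By Lemma~\ref{lem:nonzero}, $f=0$ if and only if the graph is not
3-colourable.

Both $\log\rho=O(T\log g)$ and $\log N=O(r)$ are $O(\sqrt{g\log g})$.
Hence Propositions~\ref{prop:sum} and~\ref{prop:automata} yield the
required automata in time $2^L$, where $L=\Theta(\sqrt{g}\log^{3/2}g)$.
On inputs of size at most $2^L$, an algorithm as in the statement takes
time $2^{o(L^2/\log^3L)}=2^{o(g)}$.  \qed
\end{proof}

The reductions apply to several neighbouring problems.  One of them is
the \emph{partially commutative Edmonds' problem} of~\cite{ACM24}.  Its
input is a square matrix of affine linear forms in a tensor product of
$k$ free $\mathbb{Q}$-algebras, and it asks whether the matrix is
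invertible over the universal division ring of fractions constructed
in~\cite{KVV20}.  For fixed $k$ it is in $\mathbf{P}$~\cite{ACM24}.

\begin{corollary}
Suppose that the number of tapes is part of the input.  Then each of
the following problems obeys the lower bound of
Theorem~\ref{thm:main}, and none is in $\mathbf{P}$ unless
$\mathbf{FPT}=\mathbf{W[1]}$: (i)~identity testing for partially
commutative formulas over any field; (ii)~equivalence of weighted
multitape automata over any field, even with all weights $0$ or $1$;
(iii)~the partially commutative Edmonds' problem.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:nonzero}, the polynomial $f$ in each reduction is
either zero or has a coefficient equal to $1$.  Whether it vanishes is
thus independent of the field, which gives (i) and (ii).

For (iii), let $M$ be the adjacency matrix of the signed graph in the
proof of Proposition~\ref{prop:automata}.  Its entries are linear
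forms.  Let the row vector $\boldsymbol{\alpha}$ and the column vector
$\boldsymbol{\eta}$ indicate the source and the sink.  Since $M$ is
nilpotent, $I-M$ is invertible over $R$, and
$f=\boldsymbol{\alpha}(I-M)^{-1}\boldsymbol{\eta}$.  In the matrix
\[ \left(\begin{array}{cc} I-M & \;\boldsymbol{\eta}\\
   \boldsymbol{\alpha} & \;0 \end{array}\right) \]
the Schur complement of $I-M$ is $-f$.  This matrix is therefore
invertible over a division ring containing its entries' tensor product
of free algebras if and only if $f\neq 0$.  \qed
\end{proof}

\section{Conclusion}
Identity testing for formulas has efficient algorithms when all letters
commute and when none do.  We have shown that, under standard
hypotheses, it has none when each letter fails to commute with just one
other.  The polynomial-time tests for multiplicity equivalence
in~\cite{Worrell13,ACM24} therefore cannot be extended to an unbounded
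number of tapes.

Two questions remain.  Our lower bound is quasi-polynomial, and we do
not know whether a randomised quasi-polynomial algorithm exists.  Also,
our reductions rely on cancellation among many runs with the same
label, so they do not apply to deterministic or unambiguous automata.
For those classes the question of~\cite{Worrell13} is still open.

\appendix
\section{Estimates for Propositions~\ref{prop:equality} and~\ref{prop:sum}}
\label{sec:appendix}

\paragraph{Proposition~\ref{prop:equality}.}
One step of the recursion replaces $v$ by at most
$v-\lfloor v/3\rfloor$, and so multiplies $v-2$ by at most $2/3$.  The
recursion thus has depth $O(\log T)$.  At each step $m=|K|\leq rT$.  If
the tests for the members of $\cS$ have length at most $\lambda'$, then
the test for $K$ has length at most $3m^2\lambda'+1$.  The extra factor
is $\pm[a_H=c]$ or $[b_H=c]$.  Hence all lengths, and also the number
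of recursive calls, are at most $\lambda=(rT)^{O(\log T)}$.

To bound the width, put $\kappa=3nrT$ and write the width of the test
for $K$ as $\kappa^{e(K)-1}$.  In the base case $e(K)\leq 2$.  In the
inductive step the width is at most $8m^2n^2\leq\kappa^2$ times the
largest product of the widths of the members of a pure packing.  Hence
\begin{gather}
e(K)\leq e(S_1)+e(S_2)+e(S_3)
\label{eq:width}
\end{gather}
for some pure packing with members $S_1=B_i$, $S_2=C_j$ and an interval
$S_3$.  If the interval is absent we read $e(S_3)$ as $1$.

We claim that $e(K)\leq 486\max(1,v-3)$.  If $v\leq 11$ then the
recursion has depth at most five, the worst case being $11,8,6,4,3,2$.
Then (\ref{eq:width}) gives $e(K)\leq 2\cdot 3^5=486$.  Let $v\geq 12$,
and let $S_1,S_2,S_3$ meet $v_1,v_2,v_3$ registers respectively.  The
sets $S_1$ and $S_2$ each contain a whole part, so $v_1,v_2\geq 4$.
Within $A$ the three sets are disjoint intervals, and the digits of
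each register are consecutive, so $v_1+v_2+v_3\leq v+2$.  By induction,
\[ e(K)\leq 486\bigl((v_1-3)+(v_2-3)+(v_3+1)\bigr)\leq 486(v-3) \, . \]
This proves the claim.  The width is therefore at most
$\kappa^{486T}=\rho$.  Each recursive call writes $O(\rho\lambda)$
tables of at most $N^2$ entries, which gives the bound on the running
time.

\paragraph{Proposition~\ref{prop:sum}.}
One step of the recursion multiplies $v-3$ by at most $3/4$, so the
recursion has depth $d=O(\log T)$.  The padding $Z_V$ is a product of
at most $3T^2+2$ inductively constructed paddings and at most $6T^2$
paddings of equality tests.  All paddings thus have length at most
$\Lambda=T^{O(d)}\lambda=(rT)^{O(\log T)}$.

The weights passed to the sums $M_S$, $P$ and $Q$ consist of factors of
$Z_Vw$ (some with a register fixed), at most three weights from
equality tests, and at most one factor $[a_H=c]$.  Their length is at
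most $|w|+\Lambda+3\lambda+1$.  So every summand that arises in a base
case is the value of a weight of length at most
\[ \Lambda'=1+|w|+d(\Lambda+3\lambda+1)\leq(rT)^{O(\log T)}(|w|+1) \, . \]
A base case has size at most $4N^3\Lambda'$ and degree at most
$2\Lambda'$.  The whole formula therefore has size at most
\[ (40\,T^2N^2\rho^6)^d\cdot 4N^3\Lambda'
   \leq(\rho N)^{O(\log T)}(|w|+1) \]
and degree at most $5^d\cdot 2\Lambda'\leq(rT)^{O(\log T)}(|w|+1)$.
Apart from computing equality tests, the construction only enumerates
terms and copies, restricts and renames tables.  Its running time is
thus polynomial in the bound on the size.

\end{document}
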